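\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\overline\tau}
\newcommand{\ut}{\underline\tau}
\newcommand{\iw}{\int_{\mathrm w}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Power-law boundary layers up to back flow]{\bf Well-Posedness up to Back Flow of the Unsteady Boundary Layer System for Power-Law Fluids}
\author{Claude}
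\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional unsteady boundary layer equations of a power-law fluid, for every index $n>0$ and every smooth positive outer flow. Each monotone initial velocity with continuous vorticity generates a unique maximal solution, which for $t>0$ is smooth inside the layer and up to the wall. No decay rate, Sobolev regularity or higher compatibility condition is required, and layers of finite thickness are allowed. The solution can break down only through the vanishing of the wall shear under an adverse pressure gradient. In particular, it is global when the pressure is favourable. These results hold for the periodic problem and for the inflow problem. We also show that the condition on the pressure is sharp, and that for dilatant fluids every solution breaks down under a steady, periodic, non-constant analytic outer flow. The proof combines barriers in Crocco variables with a blow-up argument and a Liouville theorem for a kinetic equation in a half-space.
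\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the lifespan and the regularity of monotone solutions to the boundary layer system of a power-law fluid,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\pt u+u\px u+v\py u-\py(|\py u|^{n-1}\py u)+\px p=0,\\
\px u+\py v=0,\\
u|_{t=0}=u_0,\qquad u|_{y=0}=v|_{y=0}=0,\qquad \lim\limits_{y\to\infty}u=U,
\end{array}\right.
\end{equation}
posed for $t\ge0$ and $(x,y)\in\Omega:=\T\times[0,\infty)$. The pair $(u,v)$ is the velocity and $\om=\py u$ is the vorticity. The outer velocity $U$ is a given smooth positive function of $(t,x)$, which determines the pressure gradient through Bernoulli's law
\begin{equation}\label{Ber}
P:=-\px p=\pt U+U\px U.
\end{equation}
Only $\px p$, and not $p$, has to be periodic. The pressure is called favourable if $\px p\le0$. The indices $n>1$ describe dilatant fluids, the indices $0<n<1$ describe pseudo-plastic fluids, and $n=1$ gives Prandtl's equations.

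For $n=1$, local classical solutions with $\om>0$ go back to Oleinik \cite{OS}. Energy proofs were found in \cite{AWXY,MW}, and the linearized problem can be ill-posed in Sobolev spaces without monotonicity \cite{GD}. Under a favourable pressure, Xin and Zhang \cite{XZ} constructed global weak solutions, whose uniqueness and interior regularity in Crocco variables were proved by Xin, Zhang and Zhao \cite{XZZ}. Recently Jia, Lei and Yuan \cite{JLY} established smoothness up to the wall. They obtained global classical solutions of the inflow problem with $U\equiv1$, for data with algebraic, exponential or Gaussian tails, and they expect the same for favourable outer flows. For an adverse pressure, Wang and Zhu \cite{WZhu} showed that the first zero of $\om$ lies on the wall and gave data for which it appears. Whether a singularity can form before such back flow was studied for constant $U$ by Wang and Zhang \cite{WZ}.

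For $n\ne1$, the known well-posedness results are local. Pseudo-plastic fluids are treated in \cite[Chapter 8]{OS}, and by Wu and Tan \cite{WT} for $\frac13<n<1$. For dilatant fluids, finite speed of propagation was studied by Samokhin \cite{Sam}, while existence and uniqueness for the unsteady system is Open Problem~11 in \cite{OS}. After the case $n=2$ in \cite{Said}, Zhang and Wu \cite{ZW} proved local well-posedness of \eqref{sys} for all $n>1$. They assume that $\om_0\asymp(1+y)^{-\sigma}$ with $\sigma>\frac32$, that $\om_0$ lies in a weighted Sobolev space of even order at least six, and that a hierarchy of compatibility conditions holds.

Here we remove these assumptions, treat all $n>0$, and identify the only way in which a solution can end. Our hypothesis on the datum is the following.
\begin{itemize}
\item[(H)] $u_0$ and $\om_0=\py u_0$ are continuous, $u_0|_{y=0}=0$, and $(u_0,\om_0)\to(U(0,x),0)$ uniformly as $y\to\infty$. Moreover $u_0\le U(0,x)$, and $\om_0>0$ wherever $u_0<U(0,x)$.
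\end{itemize}
We call $u$ a \emph{monotone solution} on $[0,T)$ if:
\begin{itemize}
\item[(S1)] $u$ and $\om$ are continuous on $[0,T)\times\Omega$, $u|_{t=0}=u_0$, $u|_{y=0}=0$, and $(u,\om)\to(U,0)$ as $y\to\infty$, locally uniformly in $(t,x)$;
\item[(S2)] $u\le U$, and $\om>0$ in the \emph{layer} $\{u<U\}$;
\item[(S3)] for $t>0$, the derivatives $u_t,u_x,\om_t,\om_x,\om_y,\om_{yy}$ are continuous in the layer, up to $y=0$, and \eqref{sys} holds there with $v=-\int_0^yu_x\,dy'$.
\end{itemize}
The layer has the form $\{y<Y(t,x)\}$ with $0<Y\le\infty$. If $Y\equiv\infty$, then $u$ is a classical solution in the whole half-space. Otherwise $u=U$ and $\om=0$ for $y\ge Y$, where the momentum equation reduces to \eqref{Ber}.

\begin{Theorem}[Well-posedness up to back flow]\label{T1}
Let $n>0$ and let $u_0$ satisfy {\rm(H)}. There are $T^*\in(0,\infty]$ and a monotone solution $u$ on $[0,T^*)$ of which every monotone solution is a restriction. For $t>0$, it is $C^\infty$ in the layer, up to $y=0$. If $T^*<\infty$, there are $t_j\to T^*$ and $x_j\in\T$ such that
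\begin{equation}\label{crit}
\px p(t_j,x_j)>0,\qquad \om(t_j,x_j,0)\to0 .
\end{equation}
In particular, $T^*=\infty$ if the pressure is favourable.
\end{Theorem}

\begin{Theorem}[The far field]\label{T2}
Let $u$ be as in Theorem \ref{T1}, and let $0<T<T^*$.
\begin{itemize}
\item[(i)] Put $h(\zeta)=\sup\{\om_0(x,y):U(0,x)-u_0(x,y)\le\zeta\}$. If $n\le1$, or if $n>1$ and $\int_0^1d\zeta/h(\zeta)=\infty$, then $Y=\infty$ for $t>0$, so that $(u,v)\in C^\infty((0,T^*)\times\Omega)$.
\item[(ii)] Let $\sigma>1$ and $\sigma(1-n)\le2$. If $\om_0\asymp(1+y)^{-\sigma}$, then $\om\asymp(1+y)^{-\sigma}$ on $[0,T]\times\Omega$.
\item[(iii)] If $n>1$ and $\om_0\ge c\,(U(0,x)-u_0)^m$ for some $c>0$ and $0<m<1$, then $Y$ is bounded on $[0,T]\times\T$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Occurrence of back flow]\label{T3}
Let $u_0$ satisfy {\rm(H)}.
\begin{itemize}
\item[(i)] If $n>0$ and $\px p(0,x_0)>0$ for some $x_0$, then the lifespan $T^*$ of the datum $u_0(x,y/\lambda)$ tends to $0$ as $\lambda\to\infty$.
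\item[(ii)] If $n>1$ and $U=U(x)$ is steady and has finitely many critical points, then $T^*<\infty$.
\end{itemize}
\end{Theorem}

The last theorem concerns the inflow problem, which is the setting of \cite{OS,XZ,JLY}. Replace $\T$ by $[0,X]$ and prescribe $u|_{x=0}=u_1(t,y)$. We assume that $u_1$ satisfies (H) with the roles of $t$ and $x$ exchanged, the limits being locally uniform in $t$, and that $u_1(0,y)=u_0(0,y)$. Condition (S3) is now required only for $0<x\le X$.

\begin{Theorem}[The inflow problem]\label{T4}
For every $n>0$ and $X>0$, Theorem \ref{T1} holds for the inflow problem, with smoothness for $t>0$ and $0<x\le X$. Moreover $Y=\infty$ for $t,x>0$ if $n\le1$, or if $n>1$ and $\py u_i\le C(U-u_i)$ for $i=0,1$, locally uniformly in $t$.
\end{Theorem}

\begin{Remark}
The data of \cite{ZW} satisfy {\rm(H)}, and the solutions found there are monotone solutions. For smooth $U$, they therefore extend to $[0,T^*)$, are smooth for $t>0$, and keep their decay rate. For $n=1$ and $U\equiv1$, global smooth solutions are due to \cite{JLY}. Theorem \ref{T4} covers the favourable outer flows left open there. The integral condition in Theorem \ref{T2}{\rm(i)} admits algebraic, exponential and Gaussian tails.
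\end{Remark}

\begin{Remark}
By Theorems \ref{T1} and \ref{T3}{\rm(i)}, the pressure is favourable if and only if all solutions, started at any time, are global. If $n>1$ and $U$ is steady, periodic and analytic, then a solution is global if and only if $U$ is constant. The restriction $\sigma(1-n)\le2$ in Theorem \ref{T2}{\rm(ii)} is necessary, by \eqref{univ} below.
\end{Remark}

\begin{Remark}
We assume $U\in C^\infty$, whereas \cite{ZW} uses finitely many derivatives of $U$, and we do not prove that the weighted Sobolev norms of \cite{ZW} stay finite up to $T^*$. Across a finite edge $y=Y(t,x)$ we claim only the continuity of $u$ and $\om$.
\end{Remark}

Section \ref{S2} introduces the Crocco variables and the tools we use. Section \ref{S3} contains the uniform estimates for a regularized problem. Theorem \ref{T1} is proved in Section \ref{S4}, Theorems \ref{T2} and \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

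\section{Preliminaries}\label{S2}
We work on a bounded time interval $[0,T_0]$, with $T_0>1$ arbitrary. Constants may depend on $n$, $T_0$ and $U$ without mention. Two difficulties have to be overcome.
\begin{itemize}
\item \emph{Regularity up to the wall.} There is no diffusion in $x$, and energy estimates close only for a short time. We show instead that a gradient blow-up would produce a non-constant bounded ancient solution of a kinetic equation, and that no such solution exists. This follows the scheme of Gidas and Spruck \cite{GS}, with a selection of points as in \cite{PQS}.
\item \emph{Degeneracy in the far field.} The diffusion degenerates where $\om\to0$. Our derivative estimates are local, so they avoid this region. The far field enters only through barriers and an $L^1$ inequality, neither of which needs a decay rate.
\end{itemize}

Following Oleinik, we take $\xi=u$ as an independent variable. Our unknowns are the stress $\tau$ and the reciprocal vorticity $f$:
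$$\tau(t,x,u(t,x,y))=\om(t,x,y)^n,\qquad f=\tau^{-1/n}.$$
They live on $\mathcal O=\{0\le\xi\le U(t,x)\}$. We call $\{\xi=0\}$ the \emph{wall} and $\{\xi=U\}$ the \emph{edge}. With
$$\D=\pt+\xi\px+P\partial_\xi,\qquad a(\tau)=n\tau^{1+1/n},$$
the problem becomes
\begin{equation}\label{cro}
\D\tau=a(\tau)\tau_{\xi\xi},\qquad \tau_\xi|_{\xi=0}=-P\tau^{-1/n},\qquad\tau|_{\xi=U}=0,\qquad\tau|_{t=0}=\tau_0 .
\end{equation}
By a solution of \eqref{cro} we mean a continuous function on $\mathcal O\cap\{t<T\}$, positive off the edge, with $\tau_t,\tau_x,\tau_\xi,\tau_{\xi\xi}$ continuous in $\{t>0,\ \xi<U\}$. The first two relations are equivalent to
\begin{equation}\label{cons}
\D f=-\tau_{\xi\xi},\qquad(\tau_\xi+Pf)|_{\xi=0}=0 .
\end{equation}
Hypothesis (H) says exactly that $\tau_0$ is continuous, positive off the edge, and zero on it.

\begin{Lemma}\label{equiv}
Monotone solutions correspond bijectively to solutions of \eqref{cro}, and $Y=\int_0^Uf\,d\xi$. If $\tau$ is smooth in $\{t>0,\ \xi<U\}$, then $(u,v)$ is smooth in the layer for $t>0$.
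\end{Lemma}

\noindent\textbf{Proof.}
If $u$ is given, then $u(t,x,\cdot):[0,Y)\to[0,U)$ has the inverse $\mathsf y(t,x,\xi)=\int_0^\xi f\,d\xi'$. Since $\om=0$ where $u=U$, (S1) and compactness show that $\tau\to0$ at the edge, locally uniformly.

If $\tau$ is given, let $u$ be the inverse of $\mathsf y$ for $y<Y$, and $u=U$ for $y\ge Y$. For $0\le\eta<1$, the sets $\{u<\eta U\}$ and $\{u>\eta U\}$ are described by $y<\mathsf y(t,x,\eta U)$ and $y>\mathsf y(t,x,\eta U)$, so they are open. Hence $u$ is continuous and tends to $U$ locally uniformly, and $\om=\tau(t,x,u)^{1/n}$ is continuous too.

The differentiability properties correspond by the inverse function theorem. We have $u_t=-\om\mathsf y_t$, $u_x=-\om\mathsf y_x$, $v=\int_0^\xi\mathsf y_x\,d\xi'$ and $\py(\om^n)=\om\tau_\xi$. Thus $f$ times the left side of the momentum equation equals
$$R=-\mathsf y_t-\xi\mathsf y_x+\int_0^\xi\mathsf y_x\,d\xi'-\tau_\xi-Pf .$$
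Since $R_\xi=-\D f-\tau_{\xi\xi}$ and $R|_{\xi=0}=-\tau_\xi-Pf$, the identity $R=0$ is equivalent to \eqref{cons}. \hfill$\square$

\medskip
For $n=1$, the conservation form \eqref{cons} underlies the $L^1$ theory of \cite{XZ,XZZ}. We use it through the next lemma, whose second part is Kato's inequality. We write $\iint$ for the integral in $(x,\xi)$ at a fixed time, and $\iw$ for the integral in $x$ on the wall.

\begin{Lemma}\label{kato}
Let $\phi\in C^2(\mathcal O)$ vanish near the edge. For $t>0$, every solution of \eqref{cro} satisfies
\begin{equation}\label{id}
\frac d{dt}\iint f\phi=\iint f\,\D\phi-\iint\tau\phi_{\xi\xi}-\iw\tau\phi_\xi .
\end{equation}
Suppose further that $\phi\ge0$. Let $w,\vartheta$ be $C^1$ functions which have the same sign at each point, with $\D w=\vartheta_{\xi\xi}$, and with $\vartheta_\xi=Pw+j$ on the wall. Then
\begin{equation}\label{ka}
\frac d{dt}\iint w_+\phi\le\iint w_+\D\phi+\iint\vartheta_+\phi_{\xi\xi}+\iw\big(\vartheta_+\phi_\xi+|j|\phi\big).
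\end{equation}
\end{Lemma}

\noindent\textbf{Proof.}
For locally Lipschitz $g$ we have $\iint\phi\,\D g=\frac d{dt}\iint g\phi-\iint g\,\D\phi-\iw Pg\phi$. Taking $g=f$ and using \eqref{cons} gives \eqref{id}. Next, for a smooth nondecreasing $H\ge0$,
$$\iint H(\vartheta)\phi\,\D w\le-\iw(Pw+j)H(\vartheta)\phi-\iint H(\vartheta)\vartheta_\xi\phi_\xi .$$
Let $H$ increase to $\mathbf 1_{(0,\infty)}$, integrate the last term by parts, and take $g=w_+$. The terms $\iw Pw_+\phi$ cancel, and \eqref{ka} follows. \hfill$\square$

\medskip
We quote two results. In the first, $H^{l,l/2}$ is the parabolic H\"older space.

\begin{Lemma}[{\cite[Chapter V, Theorem 7.4, and Chapter IV, Theorem 10.1]{LSU}}]\label{lsu}
{\rm(i)} On a smooth bounded domain with normal $\mathbf n$, consider $\tau_t=a_{ij}\partial_{ij}\tau+b_i\partial_i\tau+c$ with the boundary condition $a_{ij}\mathbf n_i\partial_j\tau=g$. Assume that $a_{ij},b_i,c,g$ are smooth functions of time, position and $\tau$, that $a_{ij},b_i$ are bounded, that $(a_{ij})$ is uniformly elliptic, and that $|c|+|g|\le C(1+|\tau|)$. Then every smooth initial datum satisfying the boundary condition gives a solution of class $H^{2+\alpha,1+\alpha/2}$ on $[0,T_0]$. By Schauder estimates it is smooth up to the boundary for $t>0$.

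{\rm(ii)} Let $l>0$ be a non-integer. Let $g_t-Ag_{\xi\xi}+bg_\xi=R$ in a rectangle of the $(t,\xi)$ plane, with $A\ge c>0$ and with $A,b,R$ bounded in $H^{l,l/2}$. Then a bounded smooth solution $g$ is bounded in $H^{l+2,l/2+1}$ away from the parabolic boundary. The bound holds up to a side $\xi=0$ on which $g_\xi$ is bounded in $C^{(l+1)/2}_t$.
\end{Lemma}

\begin{Lemma}[{Golse, Imbert, Mouhot and Vasseur \cite{GIMV}; see also \cite{WLZ}}]\label{gimv}
Let $\mathcal Q_r=\{-r^2<t\le0,\ |\mathbf x|<r^3,\ |\mathbf v|<r\}\subset\R^{1+2d}$. If $F_t+\mathbf v\cdot\nabla_{\mathbf x}F=\nabla_{\mathbf v}\cdot(A\nabla_{\mathbf v}F)$ in $\mathcal Q_1$, with $A$ measurable and $0<A_0\le A\le A_1$, then $\|F\|_{C^\alpha(\mathcal Q_{1/2})}\le C\|F\|_{L^2(\mathcal Q_1)}$. Here $\alpha>0$ and $C$ depend only on $d,A_0,A_1$.
\end{Lemma}

Call a pair $(\kappa,\mu)\in[0,1]^2$ \emph{admissible} if $\max\{\kappa,\mu\}=1$. The following is a version of Bouchut's transfer of regularity \cite{Bo}. Its proof looks only backward in $t$ and upward in $\xi$, so no boundary condition is needed. Here $\|\cdot\|$ is the $L^2$ norm and $\|\cdot\|_r$ is the norm of $L^2_{t,\xi}H^r_x$.

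\begin{Lemma}\label{transfer}
Let $(\kappa,\mu)$ be admissible, and let $J=\R$ or $J=[0,\infty)$. Let $g,H_0,H_1,H_2$ be smooth with compact support in $(-\infty,0]\times\R\times J$, and let $g_t+\kappa\xi g_x=H_0+\partial_\xi H_1+\mu\px H_2$. Then, with an absolute constant $C$,
$$\|g\|_{1/3}\le C\big(\|g\|+\|g_\xi\|+\mu\|g_x\|+\|H_0\|+\|H_1\|+\|H_2\|\big).$$
\end{Lemma}

\noindent\textbf{Proof.}
Take the Fourier transform in $x$, fix a frequency $k$, and put $\delta=|k|^{-1/3}$. If $|k|\le1$ or $\mu|k|\ge\delta^{-1}$, this frequency is controlled by $\|g\|+\mu\|g_x\|$. Otherwise $\delta<1$ and $\mu<1$, so $\kappa=1$. With $\theta_0=4\pi\delta^2$,
$$\hat g(t,\xi')=e^{-ik\xi'\theta_0}\hat g(t-\theta_0,\xi')+\int_0^{\theta_0}e^{-ik\xi'\theta}\big(\hat H_0+\partial_\xi\hat H_1+i\mu k\hat H_2\big)(t-\theta,\xi')\,d\theta .$$
Set $\xi'=\xi+\delta r$ and integrate over $r\in[0,1]$ against $\varrho(r)=1-\cos2\pi r$. All norms below are in $L^2_{t,\xi}$.

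The left side differs from $\hat g(t,\xi)$ by at most $\delta\|\hat g_\xi\|$. Since $\int_0^1\varrho(r)e^{\pm4\pi ir}dr=0$, we may subtract $\hat g(t-\theta_0,\xi)$ from $\hat g(t-\theta_0,\xi')$, so the first term on the right is at most $\delta\|\hat g_\xi\|$. In the term with $\hat H_1$ we integrate by parts in $r$. As $\varrho(0)=\varrho(1)=0$ and $|k|\delta\theta\le4\pi$, this term is at most $C\theta_0\delta^{-1}\|\hat H_1\|$. The other two are at most $\theta_0(\|\hat H_0\|+\delta^{-1}\|\hat H_2\|)$. Hence $\delta^{-1}\|\hat g\|\le C(\|\hat g_\xi\|+\sum_i\|\hat H_i\|)$, and Plancherel's theorem concludes the proof. \hfill$\square$

\section{A Priori Estimates}\label{S3}
In this section we regularize \eqref{cro} by a tangential viscosity $\nu$ and prove estimates independent of $\nu$. Subsection \ref{S31} gives pointwise bounds. Subsection \ref{S32} shows that a Lipschitz bound controls all derivatives, and Subsection \ref{S33} contains the Liouville theorem. They are combined in Subsection \ref{S34}.

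\subsection{Barriers and the regularized problem}\label{S31}
Let $s=1-\xi/U$, so that $s=1$ on the wall and $s=0$ on the edge. By \eqref{Ber}, $\D s=-(U_t/U+(2-s)U_x)s$. We fix $C_1$ such that
\begin{equation}\label{C1}
|\D s|<C_1s\quad(s>0),\qquad|U_x|\le C_1 .
\end{equation}
Put $\Delta_\nu=\partial_\xi^2+\nu\px^2$, $N=s_\xi\partial_\xi+\nu s_x\px$ and $\Gamma=U^{-2}+\nu s_x^2$. For a function $\phi$ of $(t,s)$,
\begin{equation}\label{chain}
\Delta_\nu\phi=\Gamma\phi_{ss}+\nu s_{xx}\phi_s,\qquad N\phi=\Gamma\phi_s .
\end{equation}
Define
$$\Theta(s)=\begin{cases}2s-s^{2-1/n},&n>1,\\ s\sqrt{2-\log s},&n=1,\\ s^{2n/(n+1)},&n<1.\end{cases}$$
In each case $\Theta(0)=0$, $\Theta(1)\ge1$, and on $(0,1]$
\begin{equation}\label{Theta}
0<s\Theta'\le\Theta,\qquad-\Theta''\ge c\,\Theta^{-1/n},\qquad\Theta'\le-C\Theta'' .
\end{equation}

\begin{Lemma}\label{super}
There is $K\ge1$ with the following property. Let $\ot=\ep+k\Theta(s)$, with $\ep\ge0$ and $k\ge K$. Assume either that $k$ is constant and $\nu\ge0$ is small, or that $\nu=0$ and $k=k(t,x)$ satisfies $\D k\ge-k^{2+1/n}/K$. Then $\Delta_\nu\ot<0$ and $\D\ot>a(\ot)\Delta_\nu\ot$ for $s>0$, and $\ot_\xi<-|P|\ot^{-1/n}$ on the wall.
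\end{Lemma}

\noindent\textbf{Proof.}
By \eqref{chain} and \eqref{Theta}, $\Delta_\nu\Theta\le-c\,\Theta^{-1/n}$ for small $\nu$. Since $a(\ot)\ge a(k\Theta)$,
$$\D\ot-a(\ot)\Delta_\nu\ot\ge\big(\D k-C_1k+c\,k^{2+1/n}\big)\Theta ,$$
which is positive for large $K$. On the wall, $\ot_\xi=-k\Theta'(1)/U$ and $\ot\ge1$. \hfill$\square$

\medskip
For $0<\ep\le1$ choose $K_\ep\ge K$ with $\tau_0\le\ep/2+K_\ep\Theta$, and put $M=1+K_1\Theta(1)$. Let $r\mapsto[r]$ be a smooth, bounded, nondecreasing function on $\R$, with $[r]\ge\nu/2$, with $[r]=r$ on $[\nu,M+1]$, and with $[r]\ge r$ for $r\le\nu$. Put $H=2\nu^{-1}\max\Gamma$. On $\{\nu\le s\le1\}$ we solve
\begin{equation}\label{reg}
\left\{\begin{array}{l}
\D\tau=a([\tau])\Delta_\nu\tau,\\
\tau_\xi=-P[\tau]^{-1/n}\ \text{ on }s=1,\qquad N\tau=H\tau\ \text{ on }s=\nu,\\
\tau|_{t=0}=\tau_0^\nu .
\end{array}\right.
\end{equation}
The data $\tau_0^\nu\ge0$ are smooth, vanish near $s=\nu$, satisfy the wall condition, and tend to $\tau_0$ uniformly. To obtain them, mollify $(\tau_0-\ep_\nu)_+$ for a suitable $\ep_\nu\to0$. Then correct the slope at the wall by adding $\delta\beta(x)\chi(\xi/\delta)$, where $\chi\in C_c^\infty$, $\chi(0)=0$, $\chi'(0)=1$ and $\delta$ is small.

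In the variables $(x,s)$ the domain is a fixed annulus, and both boundary conditions are conormal. So Lemma \ref{lsu}(i) provides a solution $\tau^\nu$ on $[0,T_0]$.

All our comparisons use the first contact point. Suppose that $\tau^\nu<\ot$ initially and that the two functions first meet at some point. According as this point is interior, on the wall, or on $s=\nu$, we have there
\begin{equation}\label{contact}
\D\ot\le a([\ot])\Delta_\nu\ot,\qquad\ot_\xi\ge-P[\ot]^{-1/n},\qquad\text{or}\qquad N\ot\ge H\ot .
\end{equation}
For a barrier from below, the inequalities are reversed. The first two alternatives also apply to solutions of \eqref{cro}, with $\nu=0$ and $[r]=r$.

\begin{Proposition}\label{bounds}
Let $\tau_0\ge2m_0$ on $\{s\ge\frac34\}$, where $0<m_0\le1$. There is $T_1\in(0,1]$, depending only on $m_0,n,T_0,U$, with the following property. For all $\ep,\delta\in(0,1]$ there is $c_\delta>0$ such that, for small $\nu$ and $t\le T_1$,
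$$\tau^\nu\le\min\{M,\ \ep+K_\ep\Theta(s)\},\qquad\tau^\nu\ge c_\delta\ \text{ on }\{s\ge\delta\}.$$
The same $T_1$ serves for any initial time in $[0,T_0-1]$.
\end{Proposition}

\noindent\textbf{Proof.}
Take $\ot=\ep+K_\ep\Theta$, first with $\ep=1$ and then with general $\ep$. At a contact point $\ot\le M$, so $[\ot]\ge\ot$, and Lemma \ref{super} excludes the first two alternatives in \eqref{contact}. The third fails because $N\ot\le\Gamma\ot/\nu<H\ot$. This proves the upper bound.

Next choose a smooth function $\psi(s)\le m_0$ with
$$\psi=-1\ \text{ on }[0,\tfrac34],\qquad\psi(1)=m_0/2,\qquad-\psi'(1)>(m_0/4)^{-1/n}\max U|P| .$$
Fix $\Lambda>\sup(|\D\psi|+n|\Delta_\nu\psi|)$, uniformly in $\nu\le1$, and let $T_1=\min\{1,m_0/(4\Lambda)\}$. The barrier $\ut=\psi-\Lambda t$ starts below $\tau^\nu$. There is no interior contact, because $a([\ut])\le n$. There is none on the wall for $t\le T_1$, because $\ut\ge m_0/4$ there and $\ut_\xi=-\psi'(1)/U$. There is none on $s=\nu$, where $N\ut=0>H\ut$. Hence $\tau^\nu>m_0/4$ on the wall.

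Finally, let $\lambda=e^{C_1T_0}$ and
$$\ut=c\big(\exp(\lambda se^{-C_1t}-\delta/2)-1\big).$$
For small $c>0$, this function is less than $m_0/4$ and starts below $\tau^\nu$. We have $\D\ut<0$ by \eqref{C1}. Also $\ut_{ss}\ge\ut_s>0$, so $\Delta_\nu\ut\ge0$ for small $\nu$. On $s=\nu$ we have $\ut<0<N\ut$. Thus there is no contact, and $\tau^\nu\ge c(e^{\delta/2}-1)$ for $s\ge\delta$. \hfill$\square$

\subsection{Higher derivatives from a Lipschitz bound}\label{S32}
Let $A(f)=nf^{-n-1}=a(\tau)$. Where $\tau^\nu\ge\nu$, the function $f=(\tau^\nu)^{-1/n}$ solves
\begin{equation}\label{model}
\left\{\begin{array}{l}
f_t+\kappa\xi f_x+bf_\xi=(A(f)f_\xi)_\xi+\mu^2(A(f)f_x)_x,\\
A(f)f_\xi=bf\quad\text{on the wall},
\end{array}\right.
\end{equation}
with $\kappa=1$, $\mu=\sqrt\nu$ and $b=P$. Rescaling will produce all admissible pairs $(\kappa,\mu)$ and other smooth functions $b(t,x)$. In terms of $\tau=f^{-n}$, the system \eqref{model} reads
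\begin{equation}\label{nondiv}
\tau_t+\kappa\xi\tau_x+b\tau_\xi=A(\tau_{\xi\xi}+\mu^2\tau_{xx}),\qquad\tau_\xi=-bf\ \text{ on the wall}.
\end{equation}
A \emph{box} is a bounded set $Q=(t_0,t_1]\times(x_0,x_1)\times J$, where either $J$ is an open interval or $J=[0,\xi_1)$. The wall condition is imposed only in the second case.

\begin{Proposition}\label{boot}
Let $(\kappa,\mu)$ be admissible, and let $f$ be a smooth solution of \eqref{model} in a box $Q$, with $\Lambda^{-1}\le f\le\Lambda$ and $|f_t|+|f_x|+|f_\xi|\le\Lambda$. Then $\|f\|_{C^k(Q')}\le C$ for every $k$ and every compact $Q'\subset Q$. The constant depends on $k,n,\Lambda,Q,Q'$ and on bounds for $b$ and its derivatives, but not on $(\kappa,\mu)$.
\end{Proposition}

\noindent\textbf{Proof.}
\emph{Step 1: $\px^jf$ and $\px^jf_\xi$ are bounded in $L^2_{\rm loc}(Q)$ for every $j$.} This is clear for $j=0$. Assume it for all orders below $j$. Let $Q_\rho$, $0\le\rho\le1$, be boxes which grow linearly with $\rho$ and are relatively compact in $Q$. They all have top time $t_1$, and they reach the wall if $Q$ does. Put $g=\px^jf$ and $E(\rho)=\|g\|_{L^2(Q_\rho)}$. Then
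\begin{equation}\label{geq}
g_t+\kappa\xi g_x=(Ag_\xi+h_1)_\xi+\mu(\mu Ag_x+h_2)_x,\qquad Ag_\xi+h_1=0\ \text{ on the wall},
\end{equation}
where $h_1=[\px^j,A]f_\xi-\px^j(bf)$ and $h_2=\mu[\px^j,A]f_x$. On an interval of the $x$ axis, Moser's inequalities give
$$\|[\px^j,A]q\|_{L^2}\le C\big(\|A_x\|_{L^\infty}\|q\|_{H^{j-1}}+\|q\|_{L^\infty}\|A\|_{H^j}\big),\qquad\|A(f)\|_{H^j}\le C(1+\|f\|_{H^j}).$$
By the Lipschitz bound and the induction hypothesis, $h_1$ and $h_2$ are therefore bounded by $C(1+E(\rho))$ in $L^2(Q_\rho)$.

Let $\rho<\rho'$ and $d=\rho'-\rho$. Take a cutoff $\chi$ which equals $1$ on $Q_\rho$, is supported in $Q_{\rho'}$, and has $|\nabla\chi|\le C/d$. Multiplying \eqref{geq} by $\chi^2g$ gives
\begin{equation}\label{cacc}
\|\chi g_\xi\|+\mu\|\chi g_x\|\le Cd^{-1}(1+E(\rho')).
\end{equation}
Lemma \ref{transfer} applies to $\chi^2g$, with $H_1=\chi^2(Ag_\xi+h_1)$, $H_2=\chi^2(\mu Ag_x+h_2)$ and
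$$H_0=2\chi\big\{(\chi_t+\kappa\xi\chi_x)g-\chi_\xi(Ag_\xi+h_1)-\mu\chi_x(\mu Ag_x+h_2)\big\}.$$
By \eqref{cacc}, it yields $\|\chi^2g\|_{1/3}\le Cd^{-2}(1+E(\rho'))$. The induction hypothesis gives $\|\chi^2g\|_{-1}\le Cd^{-1}$. Hence
$$E(\rho)\le\|\chi^2g\|_{1/3}^{3/4}\|\chi^2g\|_{-1}^{1/4}\le\tfrac12E(\rho')+Cd^{-7}.$$
Iterate this along $\rho_i=1-\frac12q^i$, where $q<1$ and $2q^7>1$. Since $E(1)$ is finite, we obtain $E(\frac12)\le C$. Then \eqref{cacc} bounds $g_\xi$ in $L^2(Q_0)$.

\emph{Step 2: $\px^jf$ is bounded in $C^{3/4}_{\rm loc}(Q)$ for every $j$.} Let $\chi$ be a fixed cutoff, and let $F_i$, $i\ge0$, be the Littlewood--Paley pieces of $\chi f$ in the variable $x$. They are uniformly Lipschitz in $(t,x,\xi)$, and $\|F_i\|\le C_l2^{-li}$ for every $l$ by Step 1. In three variables, $\|F_i\|_{L^\infty}\le C\|F_i\|^{2/5}\|\nabla F_i\|_{L^\infty}^{3/5}$. Together with Bernstein's inequality, this gives
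$$\|\px^jF_i\|_{C^{3/4}}\le C2^{ij}\|F_i\|_{L^\infty}^{1/4}\le C2^{-i}.$$
Summing over $i$ proves the claim.

\emph{Step 3: the remaining derivatives.} Fix $x$ and differentiate \eqref{nondiv} $j$ times in $x$. This gives a parabolic equation in $(t,\xi)$ for $\px^j\tau$, with Neumann datum $-\px^j(bf)$. Its source involves only pure $x$-derivatives of $\tau$, and the functions $\px^i\tau_\xi$ and $\px^i\tau_{\xi\xi}$ with $i<j$. By Step 2, Lemma \ref{lsu}(ii) with $l=\frac12$, and induction on $j$, every $\px^j\tau$ is locally bounded in $H^{5/2,5/4}$, uniformly in $x$. In the same way, local bounds in $H^{l,l/2}$ for all $\px^j\tau$ imply such bounds in $H^{l+1,(l+1)/2}$, for $l=\frac52,\frac72,\dots$. \hfill$\square$

\subsection{A Liouville theorem}\label{S33}
\begin{Proposition}\label{liou}
Let $(\kappa,\mu)$ be admissible, and let $J=\R$ or $J=[0,\infty)$. Let $f$ be a smooth solution of \eqref{model} with $b=0$ on $(-\infty,0]\times\R\times J$, the wall condition being imposed in the second case. If $\Lambda^{-1}\le f\le\Lambda$, then $f$ is constant.
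\end{Proposition}

\noindent\textbf{Proof.}
We have $0<A_0\le A\le A_1$. Let $B_r$ be the part of the domain where $|t|,|x|,|\xi|\le r$. We claim that there are $r,c>0$, depending only on $n$ and $\Lambda$, such that
\begin{equation}\label{osc}
\osc_{B_r}\tau\le(1-c)\osc\tau,
\end{equation}
where the last oscillation is taken over the whole domain. This suffices. Indeed, for $R\ge1$ and $\ell=\max\{\kappa R^3,\mu R\}\ge R$, the function $f(R^2t,\ell x,R\xi)$ solves \eqref{model} with the admissible pair $(\kappa R^3/\ell,\mu R/\ell)$. Applying \eqref{osc} to it and letting $R\to\infty$ gives $\osc\tau=0$.

\emph{Step 1: $J=\R$.} We turn the tangential viscosity into a diffusion in a second velocity variable. The function
$$F(t,x_1,x_2,v_1,v_2)=f(t,\kappa x_1+\mu v_2,v_1)$$
solves the equation of Lemma \ref{gimv} with $d=2$. Since $\kappa=1$ or $\mu=1$, $f$ is a restriction of $F$. Apply that lemma to $F-\inf f$, and recall that $\tau$ is a bi-Lipschitz function of $f$. We find $\rho=\rho(n,\Lambda)\in(0,1)$ such that
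\begin{equation}\label{int}
|\tau-\tau(0,0,0)|\le\tfrac14\osc\tau\quad\text{in }B_\rho .
\end{equation}
This proves \eqref{osc}. Only the equation in $\{|\xi|<1\}$ was used.

\emph{Step 2: $J=[0,\infty)$.} We carry the information \eqref{int} from the interior to the wall along a thin tube. Put $\beta=\rho^2/(2+8A_1)$, and for $-1\le t\le0$ define
$$V(t)=\tfrac34\rho+(1-\tfrac34\rho)|t|,\qquad Z'=\kappa V,\qquad Z(0)=\beta V(0).$$
Assume $\osc\tau>0$. Let $\theta$ be one of $(\tau-\inf\tau)/\osc\tau$ and $(\sup\tau-\tau)/\osc\tau$, chosen so that $\theta(-1,Z(-1),1)\ge\frac12$. Then $\theta\ge0$, $\theta_\xi=0$ on the wall, and
$$L\theta=0,\qquad L:=\pt+\kappa\xi\px-A(\partial_\xi^2+\mu^2\px^2).$$
The Galilean translate $f(t-1,Z(-1)+x+\kappa t,1+\xi)$ solves the same equation as $f$ in $\{|\xi|<1\}$. So \eqref{int} gives
\begin{equation}\label{start}
\theta(-1,x,\xi)\ge\tfrac14\quad\text{for }|x-Z(-1)|\le\rho,\ |\xi-1|\le\rho .
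\end{equation}

Let $w_1=\xi-V$, $w_2=(x-Z)/\beta-w_1$ and $q=w_1^2+w_2^2$. Write $w=w_1-w_2$, so that $q_\xi=2w$ and $2w_1w_2=q-w^2$. A computation gives $Le^{-\lambda q}=-\lambda e^{-\lambda q}\mathcal B$, where
$$\mathcal B=\frac\kappa\beta(q-w^2)-2V'w-A\Big(4+\frac{2\mu^2}{\beta^2}\Big)+4\lambda A\Big(w^2+\frac{\mu^2w_2^2}{\beta^2}\Big).$$
We have $|2V'w|\le1+w^2$ and $w^2+w_2^2\ge q/3$. Hence, if $2\lambda A_0\ge1+1/\beta$,
$$\mathcal B\ge\frac{\kappa q}\beta+\mu^2\Big(\frac23\lambda A_0q-\frac{2A_1}{\beta^2}\Big)-(1+4A_1).$$
For $q\ge\rho^2/2$ we have $q/\beta\ge1+4A_1$. If $\lambda$ is large, the bracket after $\mu^2$ is also at least $1+4A_1$ there. Since $\kappa+\mu^2\ge1$, we get $\mathcal B\ge0$ for $q\ge\rho^2/2$, while $\mathcal B\ge-C$ elsewhere. Therefore, for large $\Lambda'$,
$$\psi=\tfrac14e^{-\Lambda'(t+1)}\big(e^{-\lambda q}-e^{-\lambda\rho^2}\big)$$
satisfies $L\psi<0$ in the tube $\{-1\le t\le0,\ \xi\ge0,\ q<\rho^2\}$.

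We have $\theta\ge\psi$ where $q=\rho^2$. The same holds at $t=-1$, by \eqref{start} and $\beta\le\frac12$. At a wall point of the tube, $w_1\le-\frac34\rho$ and $|w_2|<\frac{\sqrt7}4\rho$. Thus $q_\xi<0$ and $(\theta-\psi)_\xi<0$ there. It follows that $\theta-\psi$ has no negative minimum, so $\theta\ge\psi$ in the tube.

At the origin, $w_2=0$ and $q=\frac9{16}\rho^2$. Hence $\theta\ge c$ in some $B_r$, with $r$ and $c$ depending only on $n$ and $\Lambda$. This is \eqref{osc}. \hfill$\square$

\subsection{Uniform estimates of all derivatives}\label{S34}
\begin{Proposition}\label{uniform}
Let $\mathcal O^\delta=\{\delta\le t\le T_1,\ s\ge\delta\}$. For every $\delta>0$ and $k$, the norms $\|\tau^\nu\|_{C^k(\mathcal O^{3\delta})}$ are bounded for small $\nu$.
\end{Proposition}

\noindent\textbf{Proof.}
By Proposition \ref{bounds}, for small $\nu$ the function $f=(\tau^\nu)^{-1/n}$ solves \eqref{model} in $\mathcal O^\delta$ and lies between two fixed positive constants. For $0<r\le1$ and $z\in\mathcal O^\delta$, set
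$$\ell(r)=\max\{r^3,\sqrt\nu\,r\}\le r,\qquad W_r=r|f_\xi|+r^2|f_t+\xi f_x|+\ell(r)|f_x|,$$
$$r(z)=\max\{r\le1:W_r(z)\le1\},\qquad d(z)=\min\{t-\delta,\ s-\delta\}.$$
The function $r(z)$ is continuous and positive, and $d$ is Lipschitz. We claim that $\max d/r$ is bounded independently of $\nu$.

If not, there are viscosities $\nu_j$ and maximum points $z_j=(t_j,x_j,\xi_j)$ with $d(z_j)/r_j\to\infty$, where $r_j=r(z_j)$. Then $r_j\to0$ and $W_{r_j}(z_j)=1$. Fix $R$. For large $j$, every point $z$ within distance $Rr_j$ of $z_j$, with $t\le t_j$ and $\xi\ge0$, satisfies $d(z)\ge d(z_j)/2$. By maximality $r(z)\ge r_j/2$, so
\begin{equation}\label{eight}
W_{r_j}(z)\le8W_{r_j/2}(z)\le8 .
\end{equation}

Along a subsequence, either $\xi_j/r_j\to\infty$ or $\xi_j/r_j$ converges. In the first case put $\xi_j^*=\xi_j$ and $J=\R$. In the second put $\xi_j^*=0$ and $J=[0,\infty)$. With $\ell_j=\ell(r_j)$, define
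$$f_j(t,x,\xi)=f\big(t_j+r_j^2t,\ x_j+\xi_j^*r_j^2t+\ell_jx,\ \xi_j^*+r_j\xi\big).$$
For large $j$, this function is defined on any given compact subset of $(-\infty,0]\times\R\times J$. It solves \eqref{model} with the admissible pair $\kappa_j=r_j^3/\ell_j$, $\mu_j=\sqrt{\nu_j}\,r_j/\ell_j$. The coefficient $b_j$ is $r_j$ times the rescaled $P$, so it tends to $0$ with all its derivatives. The quantity $W_{r_j}$ becomes
$$|\partial_\xi f_j|+|\pt f_j+\kappa_j\xi\px f_j|+|\px f_j| .$$
By \eqref{eight}, the $f_j$ are locally uniformly Lipschitz. By Proposition \ref{boot}, a subsequence converges in $C^\infty_{\rm loc}$, and we may assume that $(\kappa_j,\mu_j)$ converges too. The limit satisfies the hypotheses of Proposition \ref{liou}. It is not constant, because $W_{r_j}(z_j)=1$ and the rescaled points $z_j$ converge. This contradiction proves the claim.

Thus $r(z)\ge c>0$ in $\mathcal O^{2\delta}$. Since $\ell(r)\ge r^3$, the first derivatives of $f$ are bounded there. Covering $\mathcal O^{3\delta}$ by boxes and applying Proposition \ref{boot} completes the proof. \hfill$\square$

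\section{Existence, uniqueness and continuation}\label{S4}
\subsection{Passage to the limit}\label{S41}
By Propositions \ref{bounds} and \ref{uniform}, a sequence $\tau^\nu$ with $\nu\to0$ converges in $C^\infty_{\rm loc}(\{0<t\le T_1,\ s>0\})$. The limit $\tau$ is positive and satisfies the equation and the wall condition in \eqref{cro}. Since $\tau\le\ep+K_\ep\Theta$ for every $\ep$, it tends to $0$ uniformly at the edge.

It remains to check the initial condition at a point $z_0=(0,x_0,\xi_0)$ off the edge. Given $\ep>0$, take a small neighbourhood $B$ of $z_0$ in $\mathcal O$. For small $\nu$, we have on $B$
\begin{equation}\label{local}
A_0\le a(\tau^\nu)\le A_1,\qquad|\tau^\nu_\xi|\le\lambda_0\ \text{ on the wall},\qquad|\tau_0^\nu-\tau_0(z_0)|<\ep\ \text{ at }t=0,
\end{equation}
with positive constants independent of $\nu$. Let
$$\varphi=\ep+\Lambda|z-z_0|^2+\ep e^{-\lambda\xi}+\Lambda't .$$
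Choose $\Lambda$ so that $\varphi>M$ on the relative boundary of $B$. Choose $\lambda>\lambda_0/\ep$, so that $\varphi_\xi<-\lambda_0$ on the wall. Then choose $\Lambda'$ so that $\D\varphi>A_1|\Delta_\nu\varphi|$. Neither $\tau_0(z_0)+\varphi$ nor $\tau_0(z_0)-\varphi$ can touch $\tau^\nu$ in $B$. Hence $\limsup_{z\to z_0}|\tau(z)-\tau_0(z_0)|\le2\ep$. So $\tau$ solves \eqref{cro} on $[0,T_1]$.

\subsection{An $L^1$ estimate and uniqueness}
Fix a smooth convex function $\Psi$ with $\Psi=0$ on $(-\infty,1]$ and $\Psi'=1$ on $[2,\infty)$.

\begin{Proposition}\label{L1}
Any two solutions $\tau,\tilde\tau$ of \eqref{cro}, possibly with different data, satisfy
$$\iint|f-\tilde f|(t)\,s\le e^{C_1t}\iint|f-\tilde f|(0)\,s .$$
\end{Proposition}

\noindent\textbf{Proof.}
Apply \eqref{ka} with $w=\pm(f-\tilde f)$, $\vartheta=\pm(\tilde\tau-\tau)$, $j=0$ and $\phi=\ep\Psi(se^{-C_1t}/\ep)$. We have $\D\phi\le0$ by \eqref{C1}, and $\phi_\xi\le0$. The function $\phi_{\xi\xi}\ge0$ has bounded integral and is supported in $\{s\le C\ep\}$. Thus
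$$\iint|f-\tilde f|\phi\,\Big|_0^t\le Ct\sup_{s\le C\ep}(\tau+\tilde\tau).$$
The right side tends to $0$ with $\ep$, by continuity at the edge. Since $\phi\le se^{-C_1t}$ and $\phi\to se^{-C_1t}$, Fatou's lemma gives the result. \hfill$\square$

\medskip
Solutions are therefore unique, and they fit together into a maximal solution on $[0,T^*)$. For $0<t<T^*$, the function $\tau$ has a positive lower bound on $\{s\ge\frac34\}$ up to time $t$. So we may restart the construction of Subsection \ref{S41} shortly before $t$, with a lifespan reaching beyond $t$. By uniqueness, $\tau$ is smooth in $\{0<t<T^*,\ s>0\}$.

\subsection{The continuation criterion}
Suppose that $T^*<\infty$, and take $T_0=T^*+1$. Assume that $\tau\ge c_0>0$ at all wall points with $t<T^*$ and $P<0$. This assumption is vacuous for a favourable pressure. Put
$$\ut=c\,e^{-\Lambda t+\lambda\xi}\big(se^{-C_1t}-\tfrac12e^{-C_1T^*}\big),\qquad\lambda>2/\min U .$$
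Choose $c\in(0,1]$ so small that $c<c_0$ and $\ut<\tau$ at $t=0$.

There is no contact on the edge, where $\ut<0$, nor at wall points with $P<0$. At wall points with $P\ge0$,
$$\ut_\xi\ge ce^{-(\Lambda+C_1)t}\big(\lambda/2-1/U\big)>0\ge-P\tau^{-1/n},$$
so there is no contact either. At an interior contact point we would have $\ut>0$, and hence
$$\D\ut\le(\lambda P-\Lambda)\ut,\qquad|a(\ut)\ut_{\xi\xi}|\le C\ut,$$
with $C$ independent of $\Lambda$. This is impossible for large $\Lambda$.

Therefore $\tau>\ut$, and $\tau\ge2m_0$ on $\{t<T^*,\ s\ge\frac34\}$ for some $m_0>0$. The time $T_1$ of Proposition \ref{bounds} depends on the datum only through $m_0$. Restarting at a time later than $T^*-T_1$ extends the solution beyond $T^*$, which is a contradiction.

So the infimum of $\tau$ over the wall points with $P<0$ is zero. A minimizing sequence has $t_j\to T^*$, because $\tau$ is continuous and positive on the wall. This is \eqref{crit}. In view of Lemma \ref{equiv}, Theorem \ref{T1} is proved. \hfill$\square$

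\section{The far field and back flow}\label{S5}
We first record a bound which does not depend on the datum, of a type familiar from the porous medium equation \cite{Vaz}. For large $K'$, the function $k=K't^{-n/(n+1)}$ satisfies the conditions of Lemma \ref{super}. For each $\ep>0$, the barrier $\ep+k\Theta$ exceeds $\tau$ near the edge and for small $t$, so it never touches $\tau$. Hence
\begin{equation}\label{univ}
\tau\le K't^{-n/(n+1)}\,\Theta(s),\qquad 0<t<\min\{T_0,T^*\}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Let $\zeta=U-\xi$, and let $\zeta_0$ be the minimum of $U$ on $[0,T]\times\T$. The main step is the following inequality, which will be proved afterwards. For $0<\zeta<\zeta_0$ put
$$S(t,\zeta)=\max\{\tau(t,x,\xi):U(t,x)-\xi\le\zeta\},\qquad F=S^{-1/n}.$$
Then $F$ is nonincreasing in $\zeta$, and $F(0,\cdot)=1/h$. For $t\le T$ and $0\le\phi\in C_c^\infty(0,\zeta_0)$,
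\begin{equation}\label{mass}
e^{C_1t}\int F(t,\zeta)\,\phi(e^{C_1t}\zeta)\,d\zeta\ge\int\frac\phi h\,d\zeta-C\int\Theta(\zeta/\zeta_0)\,|\phi''|\,d\zeta .
\end{equation}

(i) For $n\le1$ we have $\int_0^1\Theta^{-1/n}ds=\infty$, so \eqref{univ} gives $Y=\infty$. For $n>1$ we have $\Theta(s)\le2s$. Take $\phi$ equal to $1$ on $[2\ep,\zeta_0/2]$, supported in $[\ep,3\zeta_0/4]$, and with $\int\zeta|\phi''|\,d\zeta\le C$. Letting $\ep\to0$ in \eqref{mass} gives $Y(t,x)\ge\int_0^{\zeta_0}F\,d\zeta=\infty$.

For (ii) and (iii) we need a lower bound:
\begin{equation}\label{low}
\text{if }m(n+1)\ge2\text{ and }\tau_0\ge c_0s^{mn},\text{ then }\tau\ge c's^{mn}\text{ for }t\le T .
\end{equation}
To prove it, use $\ut=ce^{-\Lambda t}s^{mn}-\ep$, with $c\le1$ so small that $\ut<\tau$ at $t=0$ and on the wall. At an interior contact point,
$$\D\ut-a(\ut)\ut_{\xi\xi}\le\big(-\Lambda+mnC_1+Cs^{m(n+1)-2}\big)ce^{-\Lambda t}s^{mn}.$$
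This is negative for large $\Lambda$, so there is no contact. Letting $\ep\to0$ gives \eqref{low}.

(ii) Let $m=\sigma/(\sigma-1)>1$. By integration in $y$, the relation $\om\asymp(1+y)^{-\sigma}$ is equivalent to $\tau\asymp s^{mn}$. The condition $\sigma(1-n)\le2$ means that $m(n+1)\ge2$, so \eqref{low} gives the lower bound.

If $m(n+1)=2$, then $\Theta=s^{mn}$, and the upper bound follows from Lemma \ref{super} with constant $k$. If $m(n+1)>2$, use \eqref{mass} with $\phi(\zeta)=\phi_1(\zeta/\ep)$, where $\phi_1$ is a fixed bump supported in $[1,2]$. By the monotonicity of $F$,
$$C\ep F(t,e^{-C_1T}\ep)\ge c\,\ep^{1-m}-C\ep^{-1}\Theta(2\ep/\zeta_0).$$
The last term is $o(\ep^{1-m})$ for each of the three forms of $\Theta$. Thus $F\ge c\,\zeta^{-m}$ for small $\zeta$, which is the upper bound.

(iii) Since $n>1$, we may increase $m$ so that $2/(n+1)\le m<1$. Then \eqref{low} gives $Y\le C\int_0^1s^{-m}ds<\infty$. \hfill$\square$

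\medskip
\noindent\textit{Proof of \eqref{mass}.}
Let $\sigma_0(t,x,\zeta)=\tau(t,x,U-\zeta)$. Since $\D\zeta=-U_x\zeta$,
$$\pt\sigma_0+(U-\zeta)\px\sigma_0=U_x\zeta\,\partial_\zeta\sigma_0+a(\sigma_0)\partial_\zeta^2\sigma_0 .$$
The function $S$ is continuous, and $S(t,\zeta)$ is the maximum of $\sigma_0(t,x,\lambda\zeta)$ over $x\in\T$ and $0<\lambda\le1$. Locally in $\{t>0,\ \zeta>0\}$, the maximizing $\lambda$ stay away from $0$. So $S$ is locally the maximum of a compact family of smooth functions. It is therefore locally Lipschitz and semiconvex, and twice differentiable almost everywhere.

At a point of twice differentiability, choose a maximizer $(x,\lambda)$. There
$$\px\sigma_0=0,\qquad S_t=\pt\sigma_0,\qquad S_\zeta=\lambda\partial_\zeta\sigma_0\ge0,\qquad S_{\zeta\zeta}\ge\lambda^2\partial_\zeta^2\sigma_0 .$$
If $\lambda<1$, then $\partial_\zeta^2\sigma_0\le0$. So $\partial_\zeta^2\sigma_0\le S_{\zeta\zeta}$ in every case, and
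\begin{equation}\label{sub}
S_t\le C_1\zeta S_\zeta+a(S)S_{\zeta\zeta}\quad\text{almost everywhere}.
\end{equation}
Dividing by $-a(S)$ gives $F_t\ge C_1\zeta F_\zeta-S_{\zeta\zeta}$. By semiconvexity, the singular part of the measure $S_{\zeta\zeta}$ is nonnegative, so this inequality also holds in distributions.

Test it with $\Phi=e^{C_1t}\phi(e^{C_1t}\zeta)$, which satisfies $\Phi_t=C_1(\zeta\Phi)_\zeta$. We obtain $\frac d{dt}\int F\Phi\,d\zeta\ge-\int S\,\Phi_{\zeta\zeta}\,d\zeta$. By \eqref{univ}, $S\le K't^{-n/(n+1)}\Theta(\zeta/\zeta_0)$, and integration in $t$ gives \eqref{mass}. \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}
(i) Choose $c>0$ with $P(0,x_0)<-2c$. For small $T$, let
$$\phi=\big(c(T-t)-\xi-(x-x_0)^2\big)_+^3 .$$
On its support, $\D$ of the bracket equals $-c-P-2\xi(x-x_0)\ge0$. So $\D\phi\ge0$, $\phi_\xi\le0$ and $\phi|_{t=T}=0$. If $T^*>T$, then \eqref{id} and \eqref{univ} give
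$$\iint f\phi\,\Big|_{t=0}\le\int_0^T\!\!\iint\tau\phi_{\xi\xi}\le C,$$
with $C$ independent of the datum. Replacing $u_0$ by $u_0(x,y/\lambda)$ multiplies $f|_{t=0}$ by $\lambda$. Hence $T^*\le T$ for large $\lambda$.

(ii) Suppose that $T^*=\infty$. The function $e=(U^2-\xi^2)/2$ satisfies $\D e=0$, and $e_\xi=0$ on the wall. Applying \eqref{univ} with initial time $t-1$ gives
\begin{equation}\label{te}
\tau\le Ce\quad\text{for }t\ge1 .
\end{equation}
Let $\mathcal Z$ be the finite set of critical values of $U^2/2$, and let $e_*=\min\mathcal Z$. For $0\le G\in C_c^\infty(0,\infty)$ define
$$\langle G\rangle=\limsup_{T\to\infty}T^{-2}\int_1^T\!\!\iint fG(e).$$
We show that $\langle G\rangle=0$ for every $G$, and then derive a contradiction.

\emph{Step 1.} Let $\supp G\subset(e_*,\infty)\setminus\mathcal Z$. The support of $G(e)$ avoids a minimum point of $U$, so $x$ is a single-valued smooth function on it. Also $\xi+P^2\ge c$ on this support. Hence, for a small $\beta>0$,
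$$\D(x+\beta\xi P)=\xi+\beta P^2+\beta\xi^2P'\ge c'>0$$
there. Take $\phi=G(e)(C-x-\beta\xi P)\ge0$ in \eqref{id}. Since $\tau$ is bounded, we obtain
\begin{equation}\label{avg}
\int_1^T\!\!\iint fG(e)\le CT .
\end{equation}
In particular $\langle G\rangle=0$.

\emph{Step 2.} For a constant $k>0$, apply \eqref{ka} with $w=f-k$, $\vartheta=k^{-n}-\tau$, $j=Pk$ and $\phi=G(e)$. Since $f\le k+w_+$, we get
$$\langle G\rangle\le k^{-n}\iint|\partial_\xi^2G(e)|+k\int_\T|P|\,G(U^2/2)\,dx .$$
If $\supp G\subset(0,e_*)$, the last integral vanishes, and letting $k\to\infty$ gives $\langle G\rangle=0$.

Now let $G(e)=G_0((e-e_1)/\delta)$, where $e_1\in\mathcal Z$ and $G_0$ is a fixed bump equal to $1$ near $0$. The first integral is at most $C/\delta$. The second is at most $C\delta$, because $P=(U^2/2)'$ and $U$ is piecewise monotone. Taking $k=\delta^{-2/(n+1)}$ gives $\langle G\rangle\le C\delta^{(n-1)/(n+1)}$.

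An arbitrary $G$ is dominated by $\sup G$ times the sum of these finitely many bumps, plus functions of the two types already treated. Since $n>1$, letting $\delta\to0$ gives $\langle G\rangle=0$.

\emph{Step 3.} Since $U$ is not constant, \eqref{avg} gives a set $E\subset\{e>e_*\}$ of positive measure with $\int_1^T\!\int_Ef\le CT$. By Jensen's inequality, $\int_1^T\!\int_E\tau\ge cT$ for $T\ge2$. Take $\phi=\ep\Psi(e/\ep)$ in \eqref{id}, with $2\ep<e_*$. By \eqref{te},
$$\frac d{dt}\iint f\phi=\iint\tau\big(\Psi'-\ep^{-1}\xi^2\Psi''\big)\ge\int_E\tau-C\ep .$$
For small $\ep$, the integral $\iint f\phi$ thus grows at least linearly in time. As $e$ is bounded, $\phi=G(e)$ for some $G$ as above. Then $\langle G\rangle>0$, contradicting Step 2. \hfill$\square$

\section{The inflow problem}\label{S6}
We now prove Theorem \ref{T4}. By the proof of Lemma \ref{equiv}, we have to solve \eqref{cro} for $0\le x\le X$ with the additional condition $\tau|_{x=0}=\tau_1$. We regard $\tau_1$ as a function of $(t,s)$.

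\subsection{Existence}
Extend $U$ to a smooth positive function on the circle $\R/(X+3)\mathbb Z$, and define $P$ by \eqref{Ber}. Extend $\tau_0$, as a function of $(x,s)$, by linear interpolation in $x$ across the added arc. Let $\chi_0(x)\ge0$ be smooth, and positive exactly on $(-1,0)$. Let $\tau_1^\nu\ge0$ be smooth functions of $(t,s)$ converging uniformly to $\tau_1$. We replace the first equation of \eqref{reg} by the penalized equation
$$\D\tau=a([\tau])\Delta_\nu\tau-\nu^{-1}\chi_0(\tau-\tau_1^\nu).$$
Lemma \ref{lsu}(i) still applies. Choose $K_\ep$, $m_0$ and $c$ in Proposition \ref{bounds} according to both $\tau_0$ and $\tau_1$. Then the upper barriers lie above $\tau_1^\nu$ and the lower barriers lie below it. The penalty has the right sign at every contact point, so that proposition remains true.

Proposition \ref{uniform} holds on compact subsets of $\{0<x<X+1\}$, where the penalty vanishes. It suffices to include $x-\delta$ and $X+1-\delta-x$ in the minimum defining $d(z)$. As in Subsection \ref{S41}, we obtain a solution for $0<x\le X$ which attains the initial datum and vanishes continuously at the edge.

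Now let $z_0=(t_0,0,\xi_0)$ be off the edge, and let $\ep>0$. Take a small neighbourhood $B$ of $z_0$ on which the first two bounds in \eqref{local} hold. We also require that $\tau_1^\nu$, and $\tau_0^\nu$ if $B$ meets $t=0$, differ from $\tau_1(z_0)$ by less than $\ep$ on $B$. Set
$$\varphi=2\ep+\Lambda|z-z_0|^2+\varphi_0(\xi)+\Lambda'\gamma(x),$$
where the parameters are chosen in the following order.

First choose $\Lambda$ with $\Lambda|z-z_0|^2>M$ on the relative boundary of $B$. Next choose a smooth $\varphi_0$ with $0\le\varphi_0\le\ep$, $\varphi_0'(0)=-2\lambda_0$, and $-\varphi_0''(0)$ very large. Then, for some $\xi_1>0$, the operator $\D-a(\tau^\nu)\Delta_\nu$ applied to the first three terms of $\varphi$ is at least $1$ for $\xi\le\xi_1$, and at least $-C$ elsewhere. Choose $\Lambda'>C/\xi_1$. Finally put $x_1=\ep/(2\Lambda')$, and take a smooth $\gamma\ge0$ with $\gamma(x)=x+2x_1$ for $x\ge-x_1$.

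For small $\nu$ we then have
$$\D\varphi-a(\tau^\nu)\Delta_\nu\varphi+\nu^{-1}\chi_0\,\ep>0\quad\text{in }B .$$
For $x\ge-x_1$ this follows from the choices above, since $\D\gamma=\xi$. For $x\le-x_1$ the last term dominates. Also $\varphi_\xi<-\lambda_0$ on the wall. So $\tau_1(z_0)\pm\varphi$ cannot touch $\tau^\nu$ in $B$. Since $\varphi(z_0)\le4\ep$, the limit $\tau$ attains the inflow datum continuously.

\subsection{Uniqueness, continuation and thickness}
Integrating over $\delta<x<X$ adds two boundary terms to the right side of \eqref{ka}. The term at $x=X$ is nonpositive, because $\xi\ge0$. For two solutions with the same inflow datum, the term at $x=\delta$ tends to $0$ with $\delta$. Hence Proposition \ref{L1} holds for such solutions, and uniqueness follows.

At a contact point on $x=X$, the term $\xi\px$ has the sign needed for \eqref{contact}, so such a point can be treated as an interior or wall point. In the continuation argument we take $c$ so small that also $\ut<\tau_1$ on $x=0$. The rest of Section \ref{S4} is unchanged.

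If $n\le1$, use Lemma \ref{super} with $k=K'(t^{-n/(n+1)}+x^{-n/(n+1)})$. It gives $\tau\le k\Theta$, and hence $Y=\infty$ for $t,x>0$.

If $n>1$ and $\tau_0,\tau_1\le C_2\zeta^n$, then Lemma \ref{super} with constant $k$ gives $\tau\le C\zeta$. In the proof of \eqref{mass}, replace $S$ by $\max\{S,2C_2\zeta^n\}$. The function $2C_2\zeta^n$ is convex and increasing, so it satisfies \eqref{sub}. Near any point where $S\ge2C_2\zeta^n$, the maximizers stay away from $x=0$, and they satisfy $\px\sigma_0\ge0$. So the new function is semiconvex and satisfies \eqref{sub}. We obtain \eqref{mass} with $h(\zeta)=(2C_2)^{1/n}\zeta$, and $Y=\infty$ follows as in Theorem \ref{T2}(i). This completes the proof of Theorem \ref{T4}. \hfill$\square$

\end{document}
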